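\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\title{On the minimum degree of minimal Ramsey graphs\\ for many colours and large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s_r(K_k)$ be the least minimum degree of a graph that is minimal subject to
containing a monochromatic $K_k$ under every $r$-colouring of its edges. We determine
$s_r(K_k)$ up to polylogarithmic factors for all $r$ and $k$, by proving that
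\[ c\,r^2k^2/\ln^2k \;\leq\; s_r(K_k) \;\leq\; C\,r^2(k^2+\ln^6 r) \]
with absolute constants $c,C>0$. The upper bound settles a conjecture of Bamberg,
Bishnoi and Lesgourgues. It also gives $s_r(K_k)=\Theta(k^2)$ for every fixed $r$.
The lower bound is the first that is nearly quadratic in both parameters.
\end{abstract}

\section{Introduction}

Write $G\rightarrow(H)_r$ if the edges of $G$ cannot be coloured with $r$ colours
without creating a monochromatic copy of $H$. If $G$ has this property and none of its
proper subgraphs does, then $G$ is \emph{$r$-Ramsey-minimal for $H$}. We denote by
$s_r(H)$ the least minimum degree of such a graph. The parameter goes back to Burr,
Erd\H{o}s and Lov\'asz~\cite{BEL}, who found the exact value $s_2(K_k)=(k-1)^2$.

The problem for more colours was taken up by Fox, Grinshpun, Liebenau, Person and
Szab\'o~\cite{FGLPS}. For fixed $k$ they proved
\begin{equation}\label{eq:fglps}
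c_k\,r^2\frac{\ln r}{\ln\ln r}\leq s_r(K_k)\leq C_k\,r^2(\ln r)^{8(k-1)^2},
\end{equation}
and for all $r,k\geq3$ they proved $s_r(K_k)\leq 8(k-1)^6r^3$. The order of magnitude
for fixed $k$ is now known to be $r^2\ln r$. This is due to Guo and Warnke~\cite{GW} for
$k=3$, and to Dunn and Liebenau~\cite{DL} in general. The latter build on work of Morris,
Sahasrabudhe and Verstra\"ete~\cite{MSV}, and obtain the upper bound
$2^{88}k^6r^2\ln r$ once $r$ is large in terms of $k$.

Less is known when $k$ grows. H\`an, R\"odl and Szab\'o~\cite{HRS} showed that
$s_r(K_k)=O(r^3k^2\ln^3r\ln^2k)$ for $r<k^2$, which leaves a gap of $\ln^2k$ for every
fixed $r\geq3$. Bishnoi and Lesgourgues~\cite{BL} gave the bound $O(r^3k^3\ln^3k)$.
Bamberg, Bishnoi and Lesgourgues~\cite{BBL} gave the bound $O(r^{5/2}k^5)$, and
conjectured that $r^2k^2$ is an upper bound up to logarithmic factors in all ranges of
the parameters. The closest earlier result is that of Attwa, Mattheus, Szab\'o and
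Verstra\"ete~\cite{AMSV}, namely
\[ s_r(K_k)=O\big(r^{2+30/k}k^2\ln^{20}r\ln^{20}k\big) \]
for large $r$ and $k$ with $k\leq r\ln^2r$. The known lower bounds that are uniform in
both parameters are $\Omega(r^2k)$, from~\cite{AMSV}, and $\Omega(rk^2)$, which follows
from work of Dam\'asdi et al.~\cite{Dam} (see~\cite{AMSV}). For $r=k$, say, the
answer was thus only known to lie between $k^3$ and $k^{4+o(1)}$.

Our main result closes the polynomial gap everywhere and proves the conjecture
of~\cite{BBL}.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $r\geq2$ and $k\geq3$,
\[ c\,\frac{r^2k^2}{\ln^2k}\leq s_r(K_k)\leq C\,r^2\big(k^2+\ln^6r\big). \]
\end{theorem}

For fixed $k$ the result of~\cite{DL} is sharper, and it shows that the upper bound
needs some term growing faster than $r^2$. No such term is needed unless $r$ is very
large compared with $k$.

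\begin{theorem}\label{thm:nolog}
There is an absolute constant $C$ such that $s_r(K_k)\leq Cr^2k^2$ whenever $k\geq3$ and
$2\leq r\leq\exp(k^{4/9})$. For every fixed $r\geq2$ we have $s_r(K_k)=\Theta(k^2)$.
\end{theorem}

\textbf{Tools.}
We work in the framework of~\cite{FGLPS}. A \emph{colour pattern} is a sequence
$G_1,\dots,G_r$ of edge-disjoint graphs on a common vertex set $V$. Let $P_r(k)$ be the
least $|V|$ for which there is a colour pattern of $K_{k+1}$-free graphs such that, for
every partition $V=V_1\cup\dots\cup V_r$, some $G_i[V_i]$ contains a $K_k$.

\begin{theorem}[{\cite[Theorem 1.5]{FGLPS}}]\label{thm:P}
For all $r,k\geq2$ we have $s_r(K_{k+1})=P_r(k)$.
\end{theorem}

From now on we therefore bound $P_r(k)$. Let $\alpha_k(G)$ be the largest size of a
vertex set spanning no $K_k$ in $G$.

For the lower bound we look for one colour with large $\alpha_k$. If the sparsest colour
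contains many large sets that are almost complete, then another colour has large
independent sets inside them. If it does not, then the counting method of Kleitman and
Winston~\cite{KW} shows that it has few cliques.

For the upper bound we place random graphs on the lines of a finite geometry, an idea of
Dudek and R\"odl~\cite{DR} that was also used in~\cite{FGLPS,HRS,BBL,AMSV}. In those
papers each line carries a $k$-partite graph. A set then needs about $k\ln k$ points on
a line before it is likely to meet all the parts. We use instead a $K_{k+1}$-free graph
in which $O(k)$ random vertices already span a $K_k$.

\textbf{Organisation.}
Section~\ref{sec:lower} contains the lower bound. The graph just mentioned is built in
Section~\ref{sec:sample} and used in Section~\ref{sec:pack} to prove the upper bounds.
Section~\ref{sec:end} discusses what remains open. Throughout, $k_0$ is a sufficiently
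large absolute constant.

\section{A lower bound on $P_r(k)$}\label{sec:lower}

The lower bound in \eqref{eq:fglps} comes from a large $K_k$-free set in an arbitrary
colour. We gain by choosing the colour.

\begin{lemma}\label{lem:free}
Let $k\geq k_0$, $r\geq2$ and $k^2\leq n\leq r^2k^2/\ln^2k$. In every colour pattern
$G_1,\dots,G_r$ on $n$ vertices there is a colour $i$ with
\[ \alpha_k(G_i)\geq\frac{k\sqrt n}{1600\ln k}. \]
\end{lemma}

\begin{proof}
Set
\[ R=\frac{\sqrt n\,\ln k}{k},\qquad u=\lceil kR\rceil,\qquad \delta=\frac{\ln^2k}{k}. \]
Then $1\leq R\leq r$, $u\leq2kR$ and $n=k^2R^2/\ln^2k$. Our aim is
$\alpha_k(G_i)\geq n/(1600R)$.

We may assume that $G_1$ has the fewest edges, so its average degree is at most $n/R$.
Let $V_0$ be the set of vertices of degree at most $2n/R$ in $G_1$. Note that
$|V_0|\geq n/2$ and $2n/R\leq ku$. Call a set of exactly $u$ vertices \emph{dense} if it
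spans at most $\delta\binom u2$ non-edges of $G_1$. Fix a maximal family of disjoint
dense subsets of $V_0$, let $V_1$ be its union, and let $V_2=V_0\setminus V_1$.

\emph{Case 1: $|V_1|\geq n/4$.}
The members of the family span at most $\delta u|V_1|/2$ non-edges of $G_1$ in total.
Some $G_i$ with $i\geq2$ contains at most a fraction $1/(r-1)\leq2/R$ of them. On
average, a vertex of $V_1$ thus has at most $2\delta u/R\leq4\ln^2k$ neighbours in $G_i$
within its own dense set. Hence at least $n/8$ vertices have at most $8\ln^2k$ such
neighbours.

Inside each dense set, a greedy colouring splits these vertices into at most $9\ln^2k$
independent sets of $G_i$. Altogether at least $n/8$ vertices are partitioned into at
most $9(n/u)\ln^2k\leq9kR$ independent sets. The union of the $k-1$ largest of them (or
of all, if there are fewer) contains no $K_k$. Therefore
\[ \alpha_k(G_i)\geq\frac{k-1}{9kR}\cdot\frac n8\geq\frac n{100R}. \]

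\emph{Case 2: $|V_2|\geq n/4$.}
We work in $G=G_1[V_2]$, which has no dense set. By averaging over $u$-subsets, every
$S\subseteq V_2$ with $|S|>u$ spans more than $\delta\binom{|S|}2$ non-edges. For each
such $S$ we may thus fix a vertex $x(S)\in S$ with at most $(1-\delta)|S|$ neighbours
in~$S$.

We count the $k$-cliques $K$ of $G$ through a given vertex $v$. Start with $S=N_G(v)$
and $T=\emptyset$. As long as $|S|>u$, consider $x=x(S)$. If $x\notin K$, remove $x$
from $S$. If $x\in K$, add $x$ to $T$ and replace $S$ by $S\cap N_G(x)$. At all times
$T\subseteq K\setminus\{v\}\subseteq T\cup S$.

Initially $|S|\leq ku$, and every addition to $T$ multiplies $|S|$ by at most
$e^{-\delta}$. So the procedure ends with $|S|\leq u$ and
$|T|\leq f:=\lceil k/\ln k\rceil$. The final set $T$ determines the whole run, because
a vertex that is considered lies in $K$ exactly when it lies in $T$. The number of
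choices for $K$ is therefore at most
\[ \sum_{j=0}^{f}\binom{ku}{j}\binom{u}{k-1-j}
 \leq \frac{k^fu^{k-1}}{(k-1)!}\sum_{j=0}^{f}\binom{k-1}{j}
 \leq ke^k\,\frac{(2u)^{k-1}}{(k-1)!}. \]

Let $W$ contain each vertex of $V_2$ independently with probability $p=1/(200R)$, so
that $2pu\leq k/50$. Given $v\in W$, the expected number of $k$-cliques of $G[W]$
through $v$ is at most
\[ ke^k\,\frac{(k/50)^{k-1}}{(k-1)!}\leq 50k\Big(\frac{e^2}{50}\Big)^k\leq\frac12. \]
The vertices of $W$ that lie in no $k$-clique of $G[W]$ form a $K_k$-free set of
expected size at least $p|V_2|/2\geq n/(1600R)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:nolog}]
Write $P_r=P_r(k)$. We use the recursion of~\cite[Section~3]{FGLPS}. Let $r\geq3$ and
let $G_1,\dots,G_r$ be a pattern attaining $P_r$. If we discard a colour $i$ together
with a vertex set that is $K_k$-free in $G_i$, the remaining pattern has the defining
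property for $r-1$ colours. Hence
\begin{equation}\label{eq:rec}
P_r\geq P_{r-1}+\max_i\alpha_k(G_i).
\end{equation}
In particular $P_r\geq P_2=k^2$, which is the lower bound in Theorem~\ref{thm:nolog}.

For $k<k_0$ the lower bound in Theorem~\ref{thm:main} follows from \eqref{eq:fglps}. For
$k\geq k_0$ we show by induction on $r$ that $\sqrt{P_r}\geq rk/(3200\ln k)$. This is
clear if $r=2$ or if $P_r>r^2k^2/\ln^2k$. Otherwise Lemma~\ref{lem:free} and
\eqref{eq:rec} give
\[ \sqrt{P_r}-\sqrt{P_{r-1}}\geq\frac{P_r-P_{r-1}}{2\sqrt{P_r}}\geq\frac{k}{3200\ln k}.
\qedhere \]
\end{proof}

\section{Maximum cliques in small samples}\label{sec:sample}

This section provides the graph that will be placed on the lines.

\begin{proposition}\label{prop:H}
There is an absolute constant $A\in\mathbb N$ with the following property. For every
$k\geq k_0$ there are a $K_{k+1}$-free graph $H$ and a probability distribution $\pi$ on
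$V(H)$ such that $Ak$ vertices drawn independently from $\pi$ span a $K_k$ with
probability at least $1-\exp(-k^{0.45})$.
\end{proposition}

It is convenient to sample vertices independently. A \emph{weighted graph} is a graph
$H$ with positive vertex weights $\mu(v)$. We write $\mu(H)$ for its total weight and
$\omega(H)$ for its clique number. A \emph{sample} of $H$ contains each vertex $v$
independently with probability $1-e^{-\mu(v)}$. Let $\phi(H)$ be the probability that a
sample contains no clique of order $\omega(H)$.

The next lemma roughly squares $\phi$ while hardly changing the ratio $\mu/\omega$. It
joins many copies of $H$ and adds a few spare copies, which can make up for the loss of
any one of the others. Iterating such a step is in the spirit of the reliable circuits
of Moore and Shannon~\cite{MS}.

\begin{lemma}\label{lem:square}
Let $t\geq2$ be an integer and $s=t^{t^2+1}$. For every weighted graph $H$ there is a
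weighted graph $H'$ with
\[ \omega(H')=(s+t-1)\,\omega(H),\qquad \mu(H')\leq\Big(1+\frac4t\Big)s\,\mu(H),\qquad
 \phi(H')\leq s^2\phi(H)^2. \]
\end{lemma}

\begin{proof}
Write $w=\omega(H)$ and $\phi=\phi(H)$. Let $\Gamma$ be the graph on $[t]^{t^2}$ in
which two points are adjacent if they differ in exactly one coordinate. A \emph{row} is
a set of $t$ points that agree outside one coordinate. There are $s$ rows and $s/t$
points. Two rows share at most one point, and every clique of $\Gamma$ lies in a row.

The graph $H'$ consists of the following disjoint \emph{pieces}.
\begin{itemize}
\item For each point $x$, a copy $H_x$ of $H$ with all weights doubled.
\item For each row $e$, a graph $H_e$ on a copy of $V(H)\times e$. Here $(v,x)$ has
weight $\mu(v)/(t-1)$, and is adjacent to $(v',x')$ if and only if $vv'\in E(H)$.
\end{itemize}
Between the pieces we put exactly the following edges. Join $H_x$ completely to $H_y$
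whenever $xy\in E(\Gamma)$. Join $H_e$ completely to $H_f$ for all rows $e\neq f$. Join
each vertex $(v,x)$ of each $H_e$ to all of $H_y$, for every point $y\neq x$. The total
weight is
\[ \mu(H')=\Big(\frac{t}{t-1}+\frac2t\Big)s\,\mu(H)\leq\Big(1+\frac4t\Big)s\,\mu(H). \]

A clique $K$ of $H'$ has at most $w$ vertices in each piece. The points $x$ for which
$K$ meets $H_x$ form a clique of $\Gamma$. Either there are at most $t-1$ of them, or
they form a row $e$, in which case $K$ misses $H_e$. So $K$ meets at most $s+t-1$
pieces, and $|K|\leq(s+t-1)w$.

For rows $f\neq e$, let $H_{f,e}$ be the subgraph of $H_f$ induced by
$V(H)\times(f\setminus e)$. For every row $e$ we have:
\begin{quote}
$(*)$\quad a $K_w$ from each $H_x$ with $x\in e$, together with a $K_w$ from each
$H_{f,e}$ with $f\neq e$, forms a clique of order $(s+t-1)w$.
\end{quote}
This determines $\omega(H')$.

Now take a sample of $H'$, and say that a subgraph \emph{fails} if its sampled vertices
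span no $K_w$. A sample of $H_x$ is distributed as the union of two independent samples
of $H$, so $H_x$ fails with probability at most $\phi^2$. Since $|f\setminus e|\geq t-1$,
the projection to $V(H)$ of the sample of $H_{f,e}$ contains each $v$ independently with
probability at least $1-e^{-\mu(v)}$. So $H_{f,e}$ fails with probability at most $\phi$.

Fix a row $e$. Suppose that the sample has no clique of order $\omega(H')$ and that no
$H_x$ fails. By $(*)$ for $e$, some $H_{f,e}$ with $f\neq e$ fails. By $(*)$ for $f$,
some $H_{g,f}$ with $g\neq f$ fails. For given $f$ and $g$ these two events concern
different pieces, so they are independent. Hence
\[ \phi(H')\leq\frac st\,\phi^2+(s-1)^2\phi^2\leq s^2\phi^2. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:H}]
For $j\geq1$ let $t_j=(j+1)^2$ and $s_j=t_j^{t_j^2+1}$, so that $\ln s_j=O(j^5)$. Let
$H_0$ be a single vertex of weight
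\[ a=1+\sum_{j\geq1}2^{1-j}\ln s_j<\infty, \]
and obtain $H_j$ from $H_{j-1}$ by Lemma~\ref{lem:square} with $t=t_j$. We have
$\ln\phi(H_0)=-a$ and
\[ 2^{-j}\ln\phi(H_j)\leq2^{1-j}\ln s_j+2^{1-j}\ln\phi(H_{j-1}). \]
With $A_0=a\prod_{j\geq1}(1+4/t_j)<\infty$, it follows that
\[ \phi(H_j)\leq\exp(-2^j),\qquad \mu(H_j)\leq A_0\,\omega(H_j),\qquad
 \omega(H_j)=\exp(O(j^6)). \]
Fix $j=\lceil\log_2\ln k\rceil$. Then $\phi(H_j)\leq1/k$ and
$w:=\omega(H_j)=k^{o(1)}$. Put
\[ b=\big\lfloor\sqrt{k/w}\big\rfloor=k^{1/2-o(1)},\qquad
 z=k-b^2w\leq(2b+1)w=k^{1/2+o(1)}. \]

To lower the failure probability further we use the complement $J$ of a shift graph,
whose relevant property was observed by Alon~\cite{Alon}. The vertices of $J$ are the
ordered pairs of distinct elements of $[2b]$. Two of them are adjacent unless the first
entry of one is the second entry of the other. In a clique no element occurs both as a
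first and as a second entry, so $\omega(J)\leq b^2$. On the other hand, any set of at
most $b$ vertices is avoided by a clique of order $b^2$: take
$([2b]\setminus Y)\times Y$, where $Y$ is a $b$-set containing their first entries.

Form $H$ by replacing each vertex of $J$ with a copy of $H_j$ and each edge with a
complete bipartite graph, and then adding $z$ vertices of weight $k^{0.46}$, each
adjacent to all other vertices. Then $\omega(H)=b^2w+z=k$ and
\[ \mu(H)\leq4b^2A_0w+zk^{0.46}\leq(4A_0+1)k. \]
A sample of $H$ contains a $K_k$ unless it misses one of the added vertices, or more than
$b$ copies of $H_j$ have no sampled $K_w$. Thus
\[ \phi(H)\leq k\exp(-k^{0.46})+\binom{4b^2}{b}k^{-b}
 \leq k\exp(-k^{0.46})+\Big(\frac{4eb}{k}\Big)^b\leq\tfrac12\exp(-k^{0.45}). \]

Finally let $\pi=\mu/\mu(H)$ and $A=\lceil8A_0+2\rceil$. A sample of $H$ is distributed
as the set of values of $Z$ independent draws from $\pi$, where $Z$ is Poisson with mean
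$\mu(H)$. By Markov's inequality, $\PP(Z\leq Ak)\geq1/2$. So $Ak$ draws span no $K_k$
with probability at most $2\phi(H)$.
\end{proof}

\section{Packing critical graphs}\label{sec:pack}

As in~\cite{FGLPS}, an $n$-vertex graph $G$ is \emph{$(n,r,k)$-critical} if it is
$K_{k+1}$-free and $\alpha_k(G)<n/r$. A colour pattern of $r$ such graphs shows that
$P_r(k)\leq n$, since some class of any partition has at least $n/r$ vertices. We give
two constructions, according to the size of $k$ relative to $\ln r$.

\begin{lemma}\label{lem:largek}
If $k\geq k_0$, $r\geq2$ and $\ln r\leq2k^{4/9}$, then there is a colour pattern of $r$
graphs, each $(n,r,k)$-critical, with $n\leq16A^2r^2k^2$.
\end{lemma}

\begin{lemma}\label{lem:smallk}
There is an absolute constant $C$ such that, if $k_0\leq k\leq\ln^3r$, then there is a
colour pattern of $r$ graphs, each $(n,r,k)$-critical, with
$n\leq Cr^2(k+\ln r)^2(\ln r)^{3/2}$.
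\end{lemma}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:nolog}]
By Theorem~\ref{thm:P}, Lemma~\ref{lem:largek} gives Theorem~\ref{thm:nolog} apart from
finitely many pairs $(r,k)$, and these are absorbed by the constant.

For Theorem~\ref{thm:main} we need $P_r(k)=O(r^2(k^2+\ln^6r))$. Let $k\geq k_0$. If
$k\geq(\ln r)^{9/4}$, then Lemma~\ref{lem:largek} applies. Otherwise
Lemma~\ref{lem:smallk} gives $P_r(k)=O(r^2(\ln r)^{9/2+3/2})$. For the finitely many
$k<k_0$ we quote~\cite[Theorem~2]{AMSV}: for each $k\geq2$ there is $C_k$ such that
$s_r(K_{k+1})\leq C_k(r\ln r)^2$ for all $r\geq2$.
\end{proof}

\subsection{Proofs of the lemmas}

In both proofs $H$ and $\pi$ are as in Proposition~\ref{prop:H}, and $m=Ak$.

\medskip
\noindent\textbf{An upper bound without logarithms}

Here each colour receives few directions of an affine plane. Cliques that are not
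contained in a line are then excluded by Sz\H{o}nyi's extension of a theorem of R\'edei
and Megyesi.

\begin{theorem}[Sz\H{o}nyi~\cite{Sz}]\label{thm:dir}
Let $p$ be a prime. If $S\subseteq\F_p^2$ has at most $p$ points and is not contained in
a line, then the pairs of points of $S$ determine at least $(|S|+3)/2$ directions.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:largek}]
Choose a prime $p$ with $2mr\leq p\leq4mr$, and let $V=\F_p^2$ and $n=p^2$. Give each
colour its own set of $d=\lfloor k/2\rfloor$ directions, which is possible as $rd\leq p$.
For every line $\ell$ in a direction of colour $i$ and every $y\in\ell$, draw a label
$f_\ell(y)$ from $\pi$, all independently. Join $y,z\in\ell$ in $G_i$ if $f_\ell(y)$ and
$f_\ell(z)$ are adjacent in $H$. The graphs $G_i$ are edge-disjoint.

A $(k+1)$-clique of $G_i$ would determine at most $d$ directions, so it would lie in a
line by Theorem~\ref{thm:dir}. Its labels on that line would form a $K_{k+1}$ in $H$.
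Hence $G_i$ is $K_{k+1}$-free.

Fix $U\subseteq V$ with $|U|=\lceil n/r\rceil\geq2mp$. The $p$ lines of any one direction
partition $U$. They therefore yield at least $|U|/m-p\geq|U|/(2m)$ disjoint $m$-subsets
of $U$, each inside one of these lines. Over the $d$ directions of colour $i$ we obtain
at least $d|U|/(2m)\geq|U|/(6A)$ such subsets, with mutually independent labels. By
Proposition~\ref{prop:H},
\[ \PP\big(G_i[U]\text{ is $K_k$-free}\big)\leq\exp\big(-k^{0.45}|U|/(6A)\big). \]
There are at most $(er)^{|U|}$ sets $U$, and $\ln(er)\leq1+2k^{4/9}<k^{0.45}/(6A)$. So
for each $i$ some choice of the labels makes $G_i$ critical.
\end{proof}

\medskip
\noindent\textbf{An upper bound for very many colours}

When $k$ is small, each point needs more than $k$ lines of every colour, and some edges
must be deleted. We colour the lines at random, as in~\cite{FGLPS,HRS}, and fix this
colouring first. The deletions on a line will then depend only on the random choices
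made on that line.

\begin{proof}[Proof of Lemma~\ref{lem:smallk}]
Since $\ln^3r\geq k_0$, the number $r$ is large. All estimates below are uniform in $k$.
Put
\[ L=\ln r,\quad D=L^{1/6},\quad w=\lceil D(m+L)\rceil,\quad u=2rw,\quad
 \rho=\frac1{Dr},\quad \lambda=\frac{20w}{D}. \]
Choose a prime $q$ with $100DLu\leq q\leq200DLu$ and a set $X\subseteq\F_q$ of size $u$.
Let $V=X\times\F_q$, so that $n=uq=O(r^2(k+L)^2L^{3/2})$. We have $w=O(L^{19/6})$,
$q=r^{1+o(1)}$, $n=r^{2+o(1)}$ and
\begin{equation}\label{eq:par}
n/r=2wq,\qquad \rho q\leq400Lw,\qquad \rho q^2\geq100Ln/r.
\end{equation}
The number of sets $U\subseteq V$ of size $n/r$ is at most $(er)^{n/r}\leq e^{2Ln/r}$.

By a \emph{line} we now mean one of the $q^2$ sets $\{(x,ax+b):x\in X\}$ with
$a,b\in\F_q$. Every point lies on $q$ lines, and two points lie on at most one.
Independently for each line, give it colour $i$ with probability $\rho$ for each
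$i\in[r]$, and otherwise leave it uncoloured. Let $F_i$ be the graph joining two points
if they lie on a line of colour $i$. We claim that, with positive probability, the
following hold for all $i$.
\begin{itemize}
\item[(a)] For every $U\subseteq V$ of size $n/r$, at least $\rho q^2/4$ lines of colour
$i$ contain at least $w$ points of $U$.
\item[(b)] For every line $\ell$, each point outside $\ell$ has at most $\lambda$
neighbours in $F_i$ on $\ell$.
\item[(c)] Every point lies on at most $L^5$ lines of colour $i$.
\item[(d)] Every $K_6$ in $F_i$ has three points on a line.
\end{itemize}
For (a), the number of points of $U$ on a uniformly random line has mean $2w$ and
variance at most $2w$. By Chebyshev's inequality, at least $q^2/2$ lines contain at least
$w$ points of $U$. By Chernoff's inequality and \eqref{eq:par}, fewer than $\rho q^2/4$
of them get colour $i$ with probability at most $e^{-\rho q^2/16}\leq e^{-6Ln/r}$. This
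suffices for a union bound over $U$ and $i$.

For (b) and (c), recall that a binomial variable with mean at most $y/10$ exceeds $y$
with probability at most $(e/10)^y\leq e^{-y}$. In (b) the lines joining the given point
to the points of $\ell$ are distinct, so the count is binomial with mean at most
$\rho u=\lambda/10$, and $\lambda\geq20L$. In (c) the mean is $\rho q\leq L^5/10$. In
total there are $r^{5+o(1)}$ bad events, each of probability at most $r^{-20}$.

For (d), a $K_6$ with no three points on a line uses $15$ distinct lines. The expected
number of these, over all colours, is at most $rn^6\rho^{15}=r^{-2+o(1)}$. This proves
the claim, and we fix a colouring satisfying (a)--(d).

\emph{The graphs.}
Let $\gamma=2m/w\leq1$ and $t=\lfloor k/20\rfloor$. For every line $\ell$ of colour $i$
and every $y\in\ell$, declare $y$ \emph{active on $\ell$} with probability $\gamma$ and
draw a label $f_\ell(y)$ from $\pi$, all independently. Call a pair $y,z\in\ell$
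\emph{blocked} if some point $x\notin\ell$ is adjacent in $F_i$ to $y$, to $z$, and to at
least $t$ further points that are active on $\ell$. Join $y$ and $z$ in $G_i$ if both are
active on $\ell$, their labels are adjacent in $H$, and the pair is not blocked. Since
$G_i\subseteq F_i$, these graphs are edge-disjoint.

\emph{There is no $K_{k+1}$.}
Suppose that $K$ is a $(k+1)$-clique of $G_i$. It does not lie in a line, as $H$ is
$K_{k+1}$-free. If a line $\ell$ contained $t+2$ points of $K$, then it would have colour
$i$, these points would be active on $\ell$, and any $x\in K\setminus\ell$ would block
every pair of them. So every line contains at most $t+1$ points of $K$. Five points of
$K$ span at most ten lines, and $10(t+1)<k+1$. We can therefore pick greedily six points
of $K$ with no three on a line, contradicting (d).

\emph{Every large set contains a $K_k$.}
Fix $U$ of size $n/r$, a line $\ell$ of colour $i$ as in (a), and a set
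$Y\subseteq U\cap\ell$ of size $w$. The number of active points of $Y$ is binomial with
mean $2m$. With probability at least $1-e^{-m/4}-\exp(-k^{0.45})$, there are at least $m$
of them and their labels span a $K_k$ in $H$.

A common $F_i$-neighbour $x\notin\ell$ of two points $y,z\in\ell$ is determined by the
lines $xy$ and $xz$. By (c) there are at most $L^{10}$ such $x$. By (b), the expected
number of blocked pairs of active points of $Y$ is then at most
\[ \binom w2\gamma^2\,L^{10}\Big(\frac{e\lambda\gamma}{t}\Big)^t
 \leq2m^2L^{10}\Big(\frac{1600eA}{D}\Big)^t\leq L^{17}\cdot L^{-t/7}\leq L^{-3}. \]
Here we used $\lambda\gamma=40Ak/D$, $t\geq k/40$, $m\leq AL^3$ and $t\geq140$. Hence
$G_i[Y]$ is $K_k$-free with probability at most $1/e$.

This event depends only on the choices made on $\ell$, so these events are independent
for different lines. By (a) and \eqref{eq:par}, $G_i[U]$ is $K_k$-free with probability
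at most $e^{-25Ln/r}$. A union bound over $U$ and $i$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:end}

For $r\leq\exp(k^{4/9})$ our bounds differ by a factor $O(\ln^2k)$, and we have removed
this factor only for bounded $r$. Both logarithms arise in Case~2 of
Lemma~\ref{lem:free}: the set $S$ has to shrink by a factor $k$, and each vertex of $T$
costs another factor $k$ in the count. We expect the upper bound to be the correct one.

\begin{conjecture}
There is $c>0$ such that $s_r(K_k)\geq cr^2k^2$ for all $r\geq2$ and $k\geq3$.
\end{conjecture}

The range of Theorem~\ref{thm:nolog} is limited only by the failure probability in
Proposition~\ref{prop:H}. This is related to a conjecture of Bollob\'as, Erd\H{o}s and
Tuza (see~\cite{Alon}), that the maximum cliques of an $N$-vertex graph with linear
clique number can all be met by $o(N)$ vertices. Counterexamples with clique number $k$,
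taken with the uniform distribution, would have failure probability $e^{-\Omega(k)}$.
For these $k$ the proof of Lemma~\ref{lem:largek} would then work for $r\leq e^{ck}$.

A disproof of the Bollob\'as--Erd\H{o}s--Tuza conjecture has very recently been
announced~\cite{BET}. We have not examined its statement or construction, and our proofs
do not use it. It may well imply a stronger form of Proposition~\ref{prop:H}, so we claim
no priority for that proposition.

Finally, we have not optimised the exponent $6$ in Theorem~\ref{thm:main}. A positive
answer to the following question would contain both Theorem~\ref{thm:nolog} and the
upper bound of~\cite{DL}, up to an absolute constant.

\begin{question}
Is $s_r(K_k)=O\big(r^2k(k+\ln r)\big)$ uniformly in $r$ and $k$?
\end{question}

\end{document}
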